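\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent {\it Proof:} \hspace{7pt}}{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Microscopic Conductivity of Interacting Lattice Fermions from Single--Commutator Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra derived the 1st law of thermodynamics, a conductivity measure, and microscopic Ohm and Joule's laws for interacting lattice fermions at thermal equilibrium. Their derivation relies on Lieb--Robinson bounds for multi--commutators. We give a short, self--contained proof based on the ordinary Lieb--Robinson bound, Duhamel's formula and the Jacobi identity. It requires less decay of the interaction, and its estimates are uniform in the size of the region exposed to the field. The error term in Ohm's law was originally stated to be uniform over all times as well. We show by an example that this is false, and prove the law on arbitrary bounded time intervals.
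\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a line of work on the microscopic origin of Ohm and Joule's laws that began with \cite{BPH1,BPH2} for free fermions in disordered media. In \cite{BP}, Bru and de Siqueira Pedra carried the theory over to fermions with short--range interactions. They obtained the 1st law of thermodynamics, a conductivity measure, and Ohm and Joule's laws with error terms that remain controlled as the region exposed to the field grows \cite[Theorems 3.2, 3.4, 3.6--3.8]{BP}. Their proofs of the three laws rest on the monograph \cite{BPLR}, where Lieb--Robinson bounds are extended to multi--commutators by means of tree expansions. The remaining steps are taken over from the free case. We know of no other proof.

We show here that the Lieb--Robinson bound for a single commutator is enough:

\begin{itemize}
\item The delicate point in the 1st law is that commutators with the local Hamiltonians converge to the generator of the dynamics on \emph{time--evolved} local observables. In \cite{BP} this is deduced from multi--commutator bounds of order three, under an additional decay condition. We obtain it by dominated convergence in Heisenberg's equation, with no such condition.

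\item The remainder in linear response is a sum of double commutators. We bound each of them twice, directly and through the Jacobi identity, and sum the smaller of the two bounds (Lemma \ref{lem:double}). This gives Ohm's law on every single bond, and Joule's law follows. For a decay function $(1+r)^{-p}$ in dimension $d$ we need $p>2d$, whereas \cite{BP} needs $p>3d$.

\item The conductivity measure is read off from the spectral theorem and the KMS condition, without Duhamel's two--point function.
\end{itemize}

Our statements differ from the printed ones in three places, where the latter need correction:

\begin{itemize}
\item[(a)] In \cite[Theorem 3.7]{BP} the error in the paramagnetic current is said to be uniform in the volume and in all times $t\geq t_0$ at once. Proposition \ref{prop:counter} disproves this. We prove uniformity in all parameters on bounded time intervals, and uniformity over all times at fixed volume. The diamagnetic Ohm's law and Joule's law hold uniformly in both, as stated in \cite{BP}.

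\item[(b)] In the space--averaged Ohm's law, the field must act on exactly those bonds over which one averages. Otherwise there is a boundary term, see Remark \ref{rem:ohm} (iii).

\item[(c)] With the definitions of \cite{BP}, which we keep, the quadratic term of the diamagnetic energy has the sign opposite to the one in \cite[Theorem 3.8 (d)]{BP}.
\end{itemize}

The tools are classical. Our proof of the Lieb--Robinson bound \cite{LR} is the usual iteration \cite{NOS}, with on--site terms removed as in \cite{NRSS}. For fermions, see \cite{BPLR,NSY}. The entropy balance is due to \cite{OHI,JP}. Conductivity measures were introduced in \cite{KLM}, and our construction is the fluctuation--dissipation relation. Passing from single to double commutators by the Jacobi identity is a familiar step in Haag--Ruelle scattering theory, see for instance \cite{BDN}. Our contribution is the observation that these tools suffice. Finer bounds on nested commutators \cite{BPLR,MYLZ} give information on higher orders, which we do not address. Nor do we treat adiabatic switching, for which results are known under a gap or weak--coupling assumption \cite{HT,GLMP,HLW}. A breakdown of linear response at large times under extensive periodic driving is discussed in \cite{RSS}.

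The main results are Theorems \ref{thm:first}, \ref{thm:measure}, \ref{thm:ohm} and \ref{thm:joule}. The paper has two further sections:

\begin{itemize}
\item Section \ref{sec:setting} describes the model and proves the two facts about its dynamics that we use, Theorem \ref{thm:dyn} and Lemma \ref{lem:duhamel}.

\item Section \ref{sec:results} derives the main results from them. It ends with the counterexample, on which nothing else depends.
\end{itemize}

\begin{notation}
\mbox{}\newline
The letter $D$ stands for a finite constant that may change from line to line, and $\OO(a)$ for a quantity bounded by $D|a|$. In terms of the objects introduced below, $D$ may depend on $d$, $\F$, $\Psi^{\mathrm{IP}}$, $\vartheta_0$, on the data $t_0,t_1,K$ of the field, and on a time horizon $T$ when one is specified. It never depends on $\beta$, $\omega$, $\vartheta\in[0,\vartheta_0]$, $\lambda$, $\eta\in\R$, the equilibrium state, or the size of the support of the field.
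\end{notation}

\section{$C^{\ast}$--Dynamical Systems for Interacting Fermions}\label{sec:setting}

\subsection{Lattice Fermions with Short--Range Interactions}

The setting is that of \cite[Section 2]{BP}. Let $\U$ be the CAR $C^{\ast}$--algebra with generators $a_x$, $x\in\mathfrak{L}:=\mathbb{Z}^d$. For finite $X\subset\mathfrak{L}$, let $\U_X$ be the unital $\ast$--subalgebra generated by $\{a_x\}_{x\in X}$, and let $\U_0$ be the union of all $\U_X$. Even elements of $\U_X$ commute with $\U_Y$ when $X\cap Y=\emptyset$. We write $\Lambda_L:=\mathfrak{L}\cap[-L,L]^d$.

Fix a non--increasing function $\F:[0,\infty)\to(0,\infty)$, also regarded as the function $x\mapsto\F(|x|)$ on $\mathfrak{L}$. Throughout the paper we assume that, for some finite constant $\mathbf{D}$,
\begin{equation}
\|\F\|_1:=\sum_{x\in\mathfrak{L}}\F(|x|)<\infty\ ,\qquad \F\ast\F\leq\mathbf{D}\,\F\ . \label{F1}
\end{equation}
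For Ohm and Joule's laws, and only there, we also assume
\begin{equation}
\sum_{x\in\mathfrak{L}}(1+|x|)^d\,\F(|x|)<\infty\ . \label{F2}
\end{equation}
The polynomial decay condition of \cite[Section 3.1]{BP} is stronger: its case $m=0$ gives (\ref{F2}) with some $\varsigma>2d$ in place of the exponent $d$.

An interaction is a family of even self--adjoint elements $\Psi_Z\in\U_Z$, indexed by the non--empty finite sets $Z\subset\mathfrak{L}$. It belongs to the space $\mathcal{W}$ if
\[
\|\Psi\|_{\mathcal{W}}:=\sup_{x,y\in\mathfrak{L}}\ \frac{1}{\F(|x-y|)}\sum_{Z\ni x,y}\|\Psi_Z\|<\infty\ .
\]

A realization $\omega=(\omega_1,\omega_2)$ of the disorder assigns a number $\omega_1(x)\in[-1,1]$ to each site, and a complex number $\omega_2(\{x,y\})$ of modulus at most $1$ to each pair of nearest neighbors. For $\vartheta\in[0,\vartheta_0]$, the non--zero hopping amplitudes are among
\[
h_{x,x}:=2d\ ,\qquad h_{x,x+e_k}=\overline{h_{x+e_k,x}}:=-1-\vartheta\,\omega_2(\{x,x+e_k\})\ ,
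\]
where $e_1,\ldots,e_d$ is the canonical basis of $\R^d$. Fix an interparticle interaction $\Psi^{\mathrm{IP}}\in\mathcal{W}$. Let $\Psi$ be obtained from it by adding each term $h_{x,y}a_x^{\ast}a_y$ to the component $Z=\{x,y\}$. Then $D_{\vartheta_0}:=\sup_{\omega,\vartheta}\|\Psi\|_{\mathcal{W}}$ is finite. Finally, for $\lambda\geq0$, we include the static potential by setting
\[
\Phi_{\{x\}}:=\Psi_{\{x\}}+\lambda\omega_1(x)a_x^{\ast}a_x\ ,\qquad \Phi_Z:=\Psi_Z\ \text{ if }|Z|>1\ ,\qquad H_L:=\sum_{Z\subset\Lambda_L}\Phi_Z\ .
\]

\subsection{Unperturbed Dynamics}

Let $\tau_t^{L}(B):=\mathrm{e}^{itH_L}B\mathrm{e}^{-itH_L}$. For $T>0$, define the summable function
\[
G_T(x):=2\delta_{x,0}+2\mathbf{D}^{-1}\mathrm{e}^{2\mathbf{D}D_{\vartheta_0}T}\,\F(|x|)\ ,\qquad x\in\mathfrak{L}\ .
\]
Parts (i)--(ii) of the next theorem are standard. We prove them because part (iii) comes out of the same argument.

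\begin{satz}[Infinite volume dynamics]\label{thm:dyn}
\mbox{}\newline
\emph{(i)} As $L\to\infty$, $\tau^L$ converges strongly to a $C_0$--group $\tau$ of $\ast$--automorphisms. We denote its generator by $\delta$.\newline
\emph{(ii)} For even $A\in\U_X$, any $B\in\U_Y$ and $|t|\leq T$,
\[
\|[A,\tau_t(B)]\|\leq\|A\|\,\|B\|\sum_{x\in X}\sum_{y\in Y}G_T(x-y)\ .
\]
\emph{(iii)} For $B\in\U_0$ and $t\in\R$, $\tau_t(B)\in\mathrm{Dom}(\delta)$ and
\[
\delta(\tau_t(B))=\lim_{L\to\infty}i[H_L,\tau_t(B)]\ ,
\]
uniformly for $t$ in compact sets.
\end{satz}

\begin{proof}
Fix $B\in\U_Y$ with $\|B\|=1$. We first prove (ii) for $\tau^L$ and $t\geq0$; negative times are treated in the same way. Let $c_X(t)$ be the supremum of $\|[A,\tau_t^L(B)]\|$ over even $A\in\U_X$ with $\|A\|\leq1$. Let $R$ be the sum of the $\Psi_Z$ with $Z\subset\Lambda_L$ and $Z\cap X\neq\emptyset$. The remainder $H_L-R$ consists of on--site terms and of even terms supported outside $X$. So the group $\alpha$ it generates preserves the even part of $\U_X$. Duhamel's formula
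\[
\tau_t^L(B)=\alpha_t(B)+\int_0^t\alpha_{t-s}\big(i[R,\tau_s^L(B)]\big)\dd s
\]
therefore gives
\[
c_X(t)\leq2|X\cap Y|+2\sum_{Z\cap X\neq\emptyset}\|\Psi_Z\|\int_0^tc_Z(s)\dd s\ .
\]
We iterate this inequality, using that for any $g\geq0$ on $\mathfrak{L}$,
\[
\sum_{Z\cap X\neq\emptyset}\|\Psi_Z\|\sum_{z\in Z}g(z)\leq D_{\vartheta_0}\sum_{x\in X}(\F\ast g)(x)\ .
\]
As $c_Z\leq2|Z|$, the remainder after $n$ steps is at most $2|X|(2D_{\vartheta_0}\|\F\|_1t)^n/n!$, which tends to zero. Hence
\[
c_X(t)\leq2\sum_{x\in X}\sum_{y\in Y}\sum_{n\geq0}\frac{(2D_{\vartheta_0}t)^n}{n!}\,\F^{\ast n}(x-y)\ .
\]
Since $\F^{\ast n}\leq\mathbf{D}^{n-1}\F$ for $n\geq1$, this is (ii) for $\tau^L$.

In particular, for all $L$ and $|t|\leq T$,
\[
\|[\Phi_Z,\tau_t^L(B)]\|\leq m_Z:=\|\Phi_Z\|\sum_{z\in Z}\sum_{y\in Y}G_T(z-y)\ .
\]
Here $\sum_Zm_Z<\infty$, because $\sum_{Z\ni z}\|\Phi_Z\|\leq D_{\vartheta_0}\F(0)+\lambda$ for every $z$. For $L'>L$, Duhamel's formula gives $\|\tau_t^{L'}(B)-\tau_t^L(B)\|\leq T\sum_{Z\not\subset\Lambda_L}m_Z$. This proves (i) and then (ii). Finally, let $L\to\infty$ in Heisenberg's equation
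\[
\tau_t^L(B)=B+\int_0^t\sum_{Z\subset\Lambda_L}i[\Phi_Z,\tau_s^L(B)]\dd s\ .
\]
By dominated convergence, $\tau_t(B)=B+\int_0^t\sum_Zi[\Phi_Z,\tau_s(B)]\dd s$. The series converges uniformly on $[-T,T]$, so it is continuous in $s$. Differentiating in $t$ gives (iii).
\end{proof}

\subsection{Electromagnetic Fields and the Time--Dependent State}

Let $\mathfrak{K}$ be the set of oriented nearest--neighbor bonds $\bx=(x^{(1)},x^{(2)})$, and let $\U_{\bx}^{+}$ be the even part of $\U_{\{x^{(1)},x^{(2)}\}}$. With $b_{\bx}:=h_{x^{(1)},x^{(2)}}a_{x^{(1)}}^{\ast}a_{x^{(2)}}$, the paramagnetic current and the kinetic energy of a bond are
\[
I_{\bx}:=-2\,\mathrm{Im}\,b_{\bx}\ ,\qquad P_{\bx}:=2\,\mathrm{Re}\,b_{\bx}\ .
\]
Both lie in $\U_{\bx}^{+}$ and have norm at most $2(1+\vartheta_0)$. Reversing the bond changes the sign of $I_{\bx}$.

A \emph{bond potential} is a family of smooth real functions $t\mapsto\phi_t(\bx)$, $\bx\in\mathfrak{K}$, which changes sign under reversal of $\bx$. We require that $\phi_t=0$ for $t\notin[t_0,t_1]$, that $|\phi_t|,|\partial_t\phi_t|\leq K$, and that only a finite number $N$ of bonds carry a non--zero function. The integrated electric field is
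\[
\mathbf{E}_t(\bx):=-\partial_t\phi_t(\bx)\ ,\qquad\text{so that}\qquad\int_{t_0}^t\mathbf{E}_s(\bx)\dd s=-\phi_t(\bx)\ .
\]
This covers the fields of \cite{BP}. There $\phi_t(\bx)$ is the line integral, from $x^{(1)}$ to $x^{(2)}$, of $\mathbf{A}_l(t,x):=\mathbf{A}(t,x/l)$, with $\mathbf{A}$ a smooth, compactly supported vector potential. In that case $t_0,t_1,K$ do not depend on $l$, and $N$ is at most a constant times $(1+l)^d$.

Coupling the fermions to $\eta\phi$, $\eta\in\R$, adds to the energy the local term
\begin{gather}
W_t:=\sum_{\bx\in\mathfrak{K}}\big(\mathrm{e}^{i\eta\phi_t(\bx)}-1\big)b_{\bx}=\sum_{\bx\in\mathfrak{K}}W_{t,\bx}\ ,\notag\\
W_{t,\bx}:=\tfrac12\sin(\eta\phi_t(\bx))\,I_{\bx}+\tfrac12\big(\cos(\eta\phi_t(\bx))-1\big)P_{\bx}\in\U_{\bx}^{+}\ . \label{W}
\end{gather}
By Taylor's formula, $\|W_{t,\bx}\|=\OO(\eta)$ and
\begin{equation}
\big\|W_{t,\bx}-\tfrac{\eta}{2}\phi_t(\bx)I_{\bx}\big\|=\OO(\eta^2)\ ,\qquad\big\|\partial_tW_{t,\bx}+\tfrac{\eta}{2}\mathbf{E}_t(\bx)I_{\bx}\big\|=\OO(\eta^2)\ . \label{taylor}
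\end{equation}

The initial state $\varrho$ is an arbitrary $(\tau,\beta)$--KMS state, $\beta\in(0,\infty)$. In particular it is $\tau$--invariant. Let $(\mathcal{H},\pi,\xi)$ be its GNS representation, and define $\mathcal{L}=\mathcal{L}^{\ast}$ by $\mathrm{e}^{it\mathcal{L}}\pi(B)\xi=\pi(\tau_t(B))\xi$. The vector $\xi$ is separating for $\pi(\U)''$ and its modular operator is $\mathrm{e}^{-\beta\mathcal{L}}$ \cite[Section 5.3.1]{BR}.

Define unitaries $U_t\in\U$ by
\begin{equation}
\partial_tU_t=-i\tau_t(W_t)U_t\ ,\qquad U_{t_0}=\mathbf{1}\ . \label{U}
\end{equation}
The dynamics generated by $\delta+i[W_t,\cdot\,]$ from time $t_0$ on is $B\mapsto\tau_{-t_0}(U_t^{\ast}\tau_t(B)U_t)$. So the state of the driven system at time $t\geq t_0$ is
\begin{equation}
\rho_t(B):=\varrho\big(U_t^{\ast}\tau_t(B)U_t\big)\ ,\qquad B\in\U\ . \label{rho}
\end{equation}

\begin{lemma}[Duhamel identity]\label{lem:duhamel}
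\mbox{}\newline
For all $B\in\U$ and $t\geq t_0$,
\begin{equation}
(\rho_t-\varrho)(B)=\int_{t_0}^t\rho_s\big(i[W_s,\tau_{t-s}(B)]\big)\dd s\ . \label{duhamel}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{U}), the integrand is the derivative of $s\mapsto\varrho(U_s^{\ast}\tau_t(B)U_s)$.
\end{proof}

\section{Heat Production and Linear Response}\label{sec:results}

\subsection{Heat Production}

Let $\mathrm{S}(\cdot|\cdot)$ be Araki's relative entropy \cite{Araki}. On $\U$ it is the increasing limit of the relative entropies of the restrictions to $\U_{\Lambda_L}$ \cite[Chapter 5]{OP}. The heat production, the internal energy increment and the electromagnetic potential energy are
\[
\mathbf{Q}(t):=\beta^{-1}\mathrm{S}(\rho_t|\varrho)\ ,\qquad\mathbf{S}(t):=\lim_{L\to\infty}(\rho_t-\varrho)(H_L)\ ,\qquad\mathbf{P}(t):=\rho_t(W_t)\ .
\]
As in \cite{BP}, we use the formula of Jak\v{s}i\'c and Pillet \cite{JP}: for any unitary $V\in\mathrm{Dom}(\delta)$,
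\begin{equation}
\mathrm{S}\big(\varrho(V^{\ast}\cdot V)\,|\,\varrho\big)=-i\beta\varrho\big(V^{\ast}\delta(V)\big)\ . \label{JP}
\end{equation}
Its proof is short. With $\zeta:=\pi(V)\xi$, the relative Tomita operator $A\zeta\mapsto A^{\ast}\xi$ is $\pi(V)$ times the Tomita operator of $\xi$. So the relative modular operator is $\mathrm{e}^{-\beta\mathcal{L}}$, and the relative entropy is by definition $\beta\langle\zeta,\mathcal{L}\zeta\rangle$. Since $i\mathcal{L}\zeta=\pi(\delta(V))\xi$, this is (\ref{JP}).

The next theorem, together with Theorem \ref{thm:dyn} (iii), is \cite[Theorem 3.2]{BP} without the polynomial decay condition.

\begin{satz}[1st law of thermodynamics and electromagnetic work]\label{thm:first}
\mbox{}\newline
Assume (\ref{F1}). For all $t\geq t_0$, the limit $\mathbf{S}(t)$ exists, and:\newline
\emph{(i)} $\mathbf{Q}(t)=\mathbf{S}(t)\in[0,\infty)$.\newline
\emph{(ii)} $\mathbf{S}(t)+\mathbf{P}(t)=\int_{t_0}^t\rho_s(\partial_sW_s)\dd s$.
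\end{satz}

\begin{proof}
Take $B=H_L$ in (\ref{duhamel}). The $W_s$ are bounded combinations of finitely many local elements. So Theorem \ref{thm:dyn} (iii) gives, uniformly in $s\in[t_0,t]$,
\[
i[W_s,\tau_{t-s}(H_L)]=-\tau_{t-s}\big(i[H_L,\tau_{s-t}(W_s)]\big)\ \longrightarrow\ -\delta(W_s)\ .
\]
Therefore
\begin{equation}
\mathbf{S}(t)=-\int_{t_0}^t\rho_s(\delta(W_s))\dd s\ . \label{S}
\end{equation}
By (\ref{U})--(\ref{rho}), $\partial_s[\rho_s(W_s)]=\rho_s(\delta(W_s)+\partial_sW_s)$. Integration yields (ii).

With the graph norm, $\mathrm{Dom}(\delta)$ is a Banach algebra in which $s\mapsto\tau_s(W_s)$ is continuous. Hence (\ref{U}) can be solved in this algebra, and Leibniz's rule gives
\[
\partial_s\big(U_s^{\ast}\delta(U_s)\big)=-iU_s^{\ast}\tau_s(\delta(W_s))U_s\ .
\]
Since $\rho_t=\varrho(V^{\ast}\cdot V)$ with $V=\tau_{-t}(U_t)$, Equations (\ref{JP}) and (\ref{S}) now give $\mathbf{Q}(t)=-i\varrho(U_t^{\ast}\delta(U_t))=\mathbf{S}(t)$. Relative entropy is non--negative, so (i) follows.
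\end{proof}

\subsection{Charge Transport Coefficients}

The paramagnetic and diamagnetic transport coefficients are
\[
\sigma_{\mathrm{p}}(\bx,\by,t):=\int_0^t\varrho\big(i[I_{\by},\tau_s(I_{\bx})]\big)\dd s\ ,\qquad\sigma_{\mathrm{d}}(\bx):=\varrho(P_{\bx})\ .
\]
For $l>0$, their space averages are the real $d\times d$ matrices
\begin{align*}
\{\Xi_{\mathrm{p},l}(t)\}_{k,q}&:=\frac{1}{|\Lambda_l|}\sum_{x,y\in\Lambda_l}\sigma_{\mathrm{p}}\big((x+e_k,x),(y+e_q,y),t\big)\ ,\\
\{\Xi_{\mathrm{d},l}\}_{k,q}&:=\frac{\delta_{k,q}}{|\Lambda_l|}\sum_{x\in\Lambda_l}\sigma_{\mathrm{d}}(x+e_k,x)\ .
\end{align*}
We write $[\Theta]_+$ for the symmetric part of a matrix $\Theta$, and $\|\mu\|_{\mathrm{op}}$ for the variation, in operator norm, of a matrix--valued measure $\mu$. The following contains \cite[Theorems 3.4, 3.6]{BP}.

\begin{satz}[Conductivity measure and equicontinuity]\label{thm:measure}
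\mbox{}\newline
Assume (\ref{F1}) and let $l>0$.\newline
\emph{(i)} There is a measure $\mu$ on $\R$, invariant under $\nu\mapsto-\nu$ and with values in the real positive semi--definite matrices, such that $\int(1+|\nu|)\,\|\mu\|_{\mathrm{op}}(\mathrm{d}\nu)<\infty$ and
\[
[\Xi_{\mathrm{p},l}(t)]_+=\int_{\R}(\cos(t\nu)-1)\,\mu(\mathrm{d}\nu)\ ,\qquad t\in\R\ .
\]
\emph{(ii)} On $[-T,T]$, each entry of $\Xi_{\mathrm{p},l}$ is Lipschitz continuous with constant
\[
32(1+\vartheta_0)^2\big(1+\mathbf{D}^{-1}\|\F\|_1\mathrm{e}^{2\mathbf{D}D_{\vartheta_0}T}\big)\ .
\]
\end{satz}

\begin{proof}
(i) Put $C_k:=|\Lambda_l|^{-1/2}\sum_{x\in\Lambda_l}I_{(x+e_k,x)}$ and
\[
m_{k,q}(\mathcal{X}):=\mathrm{Re}\,\langle\pi(C_k)\xi,\mathbf{1}_{\mathcal{X}}(\mathcal{L})\pi(C_q)\xi\rangle\ ,\qquad\check{m}(\mathcal{X}):=m(-\mathcal{X})\ .
\]
These are finite measures with values in the real positive semi--definite matrices. For $\vec{w}\in\R^d$ and $C=\sum_kw_kC_k$, we have $\varrho(C\tau_s(C))=\int\mathrm{e}^{is\nu}\langle\vec{w},m(\mathrm{d}\nu)\vec{w}\rangle$, and $\varrho(\tau_s(C)C)$ is the same integral with $\check{m}$ in place of $m$. A symmetric matrix is determined by its quadratic form, so
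\[
\partial_s[\Xi_{\mathrm{p},l}(s)]_+=-\int_{\R}\sin(s\nu)\,(m-\check{m})(\mathrm{d}\nu)\ .
\]
The KMS condition says that $\check{m}=\mathrm{e}^{-\beta\nu}m$, that is, $m-\check{m}=\tanh(\beta\nu/2)(m+\check{m})$. Integrating in $s$, we get the asserted formula with
\[
\mu(\mathrm{d}\nu):=\frac{\tanh(\beta\nu/2)}{\nu}\,(m+\check{m})(\mathrm{d}\nu)\ .
\]
The density, extended by $\beta/2$ at $\nu=0$, is even and positive. Its product with $1+|\nu|$ is at most $1+\beta/2$. As $\|\mu\|_{\mathrm{op}}\leq\mathrm{Tr}\,\mu$, the moment bound follows.

(ii) By Theorem \ref{thm:dyn} (ii), the derivative of each entry is bounded on $[-T,T]$ by $4(1+\vartheta_0)^2\cdot4\sum_xG_T(x)$.
\end{proof}

\subsection{Microscopic Ohm's Law}

Uniformity in the size of the support of the field comes from the following estimate.

\begin{lemma}[Sums of single and double commutators]\label{lem:double}
\mbox{}\newline
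Assume (\ref{F1})--(\ref{F2}). Let $\bx\in\mathfrak{K}$, and let $B\in\U_{\bx}^{+}$ and $A_{\by},A'_{\by}\in\U_{\by}^{+}$, $\by\in\mathfrak{K}$, have norm at most $1$. If $r,s,t$ lie in an interval of length $T$, then
\[
\sum_{\by\in\mathfrak{K}}\big\|[\tau_s(A_{\by}),\tau_t(B)]\big\|\leq D\ ,\qquad\sum_{\by,\bz\in\mathfrak{K}}\big\|[\tau_r(A'_{\bz}),[\tau_s(A_{\by}),\tau_t(B)]]\big\|\leq D\ .
\]
\end{lemma}

\begin{proof}
Let $f_{\bx\by}:=\F(\mathrm{dist}(\bx,\by))$, the distance being that of the nearest endpoints. For fixed $\bx$, the difference of these endpoints takes each value $u\in\mathfrak{L}$ for at most $8d$ bonds $\by$. So, up to a factor $8d$, we may replace a sum over $\by$ by a sum over $u$, and $f_{\bx\by}$ by $\F(|u|)$.

Write $X=\tau_t(B)$, $Y=\tau_s(A_{\by})$ and $Z=\tau_r(A'_{\bz})$. By Theorem \ref{thm:dyn} (ii), the commutator of any two of them is bounded by $D$ times the corresponding $f$. This proves the first assertion. It also gives two bounds on the double commutator,
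\begin{equation}
\|[Z,[Y,X]]\|\leq Df_{\bx\by}\qquad\text{and}\qquad\|[Z,[Y,X]]\|\leq D(f_{\by\bz}+f_{\bx\bz})\ , \label{two}
\end{equation}
the second by the Jacobi identity $[Z,[Y,X]]=[[Z,Y],X]+[Y,[Z,X]]$. Hence
\[
\|[Z,[Y,X]]\|\leq D\min\{f_{\bx\by},f_{\by\bz}\}+D\min\{f_{\bx\by},f_{\bx\bz}\}\ .
\]
Summed over $\bz$ and then over $\by$, each minimum gives at most $(8d)^2$ times
\[
\sum_{u,v\in\mathfrak{L}}\min\{\F(|u|),\F(|v|)\}\leq2\sum_{u\in\mathfrak{L}}\F(|u|)\,\big|\{v\in\mathfrak{L}:|v|\leq|u|\}\big|\ ,
\]
which is finite by (\ref{F2}).
\end{proof}

As in \cite{BP}, the diamagnetic current observable is
\begin{equation}
\mathrm{I}_{t,\bx}:=-2\,\mathrm{Im}\big((\mathrm{e}^{-i\eta\phi_t(\bx)}-1)b_{\bx}\big)=\sin(\eta\phi_t(\bx))P_{\bx}+\big(\cos(\eta\phi_t(\bx))-1\big)I_{\bx}\ , \label{dia}
\end{equation}
and the linear response currents of a bond are
\[
J_{\mathrm{p}}(t,\bx):=\frac12\int_{t_0}^t\sum_{\by\in\mathfrak{K}}\sigma_{\mathrm{p}}(\bx,\by,t-s)\mathbf{E}_s(\by)\dd s\ ,\qquad J_{\mathrm{d}}(t,\bx):=\sigma_{\mathrm{d}}(\bx)\int_{t_0}^t\mathbf{E}_s(\bx)\dd s\ .
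\]

Let $\vec{w}\in\R^d$ be a unit vector, $\mathcal{A}\in C_0^{\infty}(\R;\R)$ and $\mathcal{E}_t:=-\partial_t\mathcal{A}_t$. The \emph{homogeneous field} $\mathcal{E}_t\vec{w}$ in the box $\Lambda_l$ is the bond potential
\begin{equation}
\phi_t(x,x+e_k)=-\phi_t(x+e_k,x):=\mathcal{A}_tw_k\ ,\qquad x\in\Lambda_l\ ,\ k=1,\ldots,d\ , \label{hom}
\end{equation}
extended by zero to all other bonds. The associated current densities are
\begin{align*}
\{\mathbb{J}_{\mathrm{p}}(t)\}_k&:=\frac{1}{|\Lambda_l|}\sum_{x\in\Lambda_l}(\rho_t-\varrho)(I_{(x+e_k,x)})\ ,\\
\{\mathbb{J}_{\mathrm{d}}(t)\}_k&:=\frac{1}{|\Lambda_l|}\sum_{x\in\Lambda_l}\rho_t(\mathrm{I}_{t,(x+e_k,x)})\ .
\end{align*}

\begin{satz}[Microscopic Ohm's law]\label{thm:ohm}
\mbox{}\newline
Assume (\ref{F1})--(\ref{F2}). Let $T>0$ and $t\in[t_0,t_0+T]$.\newline
\emph{(i)} For any bond potential, uniformly in $\bx\in\mathfrak{K}$ and $B\in\U_{\bx}^{+}$,
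\begin{align}
(\rho_t-\varrho)(B)&=\OO(\eta\|B\|)\ , \label{ohm0}\\
(\rho_t-\varrho)(I_{\bx})&=-\eta J_{\mathrm{p}}(t,\bx)+\OO(\eta^2)\ , \label{ohm1}\\
\rho_t(\mathrm{I}_{t,\bx})&=-\eta J_{\mathrm{d}}(t,\bx)+\OO(\eta^2)\ . \label{ohm2}
\end{align}
\emph{(ii)} For the homogeneous field, uniformly in $l>0$ and $\vec{w}$,
\begin{align*}
\mathbb{J}_{\mathrm{p}}(t)&=\eta\int_{t_0}^t\Xi_{\mathrm{p},l}(t-s)\vec{w}\,\mathcal{E}_s\dd s+\OO(\eta^2)\ ,\\
\mathbb{J}_{\mathrm{d}}(t)&=\eta\,\Xi_{\mathrm{d},l}\vec{w}\int_{t_0}^t\mathcal{E}_s\dd s+\OO(\eta^2)\ .
\end{align*}
The two diamagnetic estimates are uniform over all $t\geq t_0$.
\end{satz}

\begin{proof}
(i) Equation (\ref{ohm0}) follows from (\ref{duhamel}), the bound $\|W_{s,\by}\|=\OO(\eta)$ and the first estimate of Lemma \ref{lem:double}. Next, apply (\ref{duhamel}) to its own integrand:
\begin{align}
(\rho_t-\varrho)(I_{\bx})={}&\int_{t_0}^t\varrho\big(i[W_s,\tau_{t-s}(I_{\bx})]\big)\dd s\notag\\
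&-\int_{t_0}^t\!\int_{t_0}^s\rho_r\circ\tau_{-r}\big([\tau_r(W_r),[\tau_s(W_s),\tau_t(I_{\bx})]]\big)\dd r\dd s\ . \label{second}
\end{align}
The double integral is $\OO(\eta^2)$ by the second estimate of Lemma \ref{lem:double}. In the single integral we replace each $W_{s,\by}$ by $\frac{\eta}{2}\phi_s(\by)I_{\by}$. By (\ref{taylor}) and the first estimate, this costs $\OO(\eta^2)$. What remains is
\[
-\frac{\eta}{2}\sum_{\by\in\mathfrak{K}}\int_{t_0}^t\phi_s(\by)\,\partial_s\big[\sigma_{\mathrm{p}}(\bx,\by,t-s)\big]\dd s=-\eta J_{\mathrm{p}}(t,\bx)\ ,
\]
where we integrated by parts, using $\phi_{t_0}=0$ and $\sigma_{\mathrm{p}}(\bx,\by,0)=0$. This is (\ref{ohm1}).

By (\ref{dia}) and (\ref{ohm0}), $\rho_t(\mathrm{I}_{t,\bx})=\eta\phi_t(\bx)\varrho(P_{\bx})+\OO(\eta^2)$, which is (\ref{ohm2}). Both $\mathrm{I}_{t,\bx}$ and $J_{\mathrm{d}}(t,\bx)$ vanish for $t\geq t_1$, so here $T=t_1-t_0$ covers all times.

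(ii) For the field (\ref{hom}), $\mathbf{E}_s(y+e_q,y)=-\mathcal{E}_sw_q$ when $y\in\Lambda_l$. The two orientations of a bond $\by$ contribute equally to $J_{\mathrm{p}}$. It thus suffices to average (\ref{ohm1})--(\ref{ohm2}) over the bonds $\bx=(x+e_k,x)$, $x\in\Lambda_l$.
\end{proof}

\begin{bemerkung}[Scope of Ohm's law]\label{rem:ohm}
\mbox{}\newline
\emph{(i)} At fixed $N$, the law is uniform over all times. Indeed, the integrands in (\ref{second}) vanish outside $[t_0,t_1]$, so the trivial bound on commutators gives the error $\OO(N^2\eta^2)$ for every $t\geq t_0$.\newline
\emph{(ii)} Without (\ref{F2}), the error is still $o(\eta)$, with the same uniformity as in the theorem. To see this, consider the contribution of $W_{s,\by}$ to the double integral in (\ref{second}). It is $\OO(\eta^2)$ by the second bound in (\ref{two}). It also equals $\int(\rho_s-\varrho)(i[W_{s,\by},\tau_{t-s}(I_{\bx})])\dd s$, so it is $\OO(\eta f_{\bx\by})$. The total is at most $D|\eta|\sum_u\min\{\F(|u|),|\eta|\}$.\newline
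\emph{(iii)} In \cite{BP} the homogeneous field is cut off at the boundary of $[-l,l]^d$. This differs from (\ref{hom}) on $\OO((1+l)^{d-1})$ bonds. Part (i) of the theorem applies to that field unchanged. By the first estimate of Lemma \ref{lem:double}, part (ii) then holds with an additional term $\OO(\eta/(1+l))$. In general this term is present: for integer $l$, the bonds $(x+e_k,x)$ with $x_k=l$ enter $\Xi_{\mathrm{d},l}$ but carry no diamagnetic current.
\end{bemerkung}

\subsection{Microscopic Joule's Law}

The paramagnetic and diamagnetic energy increments are
\[
\mathfrak{I}_{\mathrm{p}}(t):=\lim_{L\to\infty}(\rho_t-\varrho)(H_L+W_t)\ ,\qquad\mathfrak{I}_{\mathrm{d}}(t):=\varrho(W_t)\ .
\]
For the fields $\mathbf{A}_l$, the error $\OO(N\eta^3)$ below is the term of order $\eta^3l^d$ in \cite[Theorem 3.8]{BP}.

\begin{satz}[Microscopic Joule's law]\label{thm:joule}
\mbox{}\newline
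Assume (\ref{F1})--(\ref{F2}). For any bond potential, uniformly over all $t\geq t_0$:
\begin{align*}
&\text{\emph{(p)}}&\mathfrak{I}_{\mathrm{p}}(t)={}&\frac{\eta^2}{2}\int_{t_0}^t\sum_{\bx\in\mathfrak{K}}J_{\mathrm{p}}(s,\bx)\mathbf{E}_s(\bx)\dd s+\OO(N\eta^3)\ ,\\
&\text{\emph{(d)}}&\mathfrak{I}_{\mathrm{d}}(t)={}&-\sum_{\bx\in\mathfrak{K}}\Big(\frac{\eta}{2}\varrho(I_{\bx})+\frac{\eta^2}{4}J_{\mathrm{d}}(t,\bx)\Big)\int_{t_0}^t\mathbf{E}_s(\bx)\dd s+\OO(N\eta^3)\ ,\\
&\text{\emph{(Q)}}&\mathbf{S}(t)={}&\mathfrak{I}_{\mathrm{p}}(t)-\frac{\eta^2}{2}\sum_{\bx\in\mathfrak{K}}J_{\mathrm{p}}(t,\bx)\int_{t_0}^t\mathbf{E}_s(\bx)\dd s+\OO(N\eta^3)\ ,\\
&\text{\emph{(P)}}&\mathbf{P}(t)={}&\mathfrak{I}_{\mathrm{d}}(t)+\frac{\eta^2}{2}\sum_{\bx\in\mathfrak{K}}J_{\mathrm{p}}(t,\bx)\int_{t_0}^t\mathbf{E}_s(\bx)\dd s+\OO(N\eta^3)\ .
\end{align*}
\end{satz}

\begin{proof}
By the definitions and Theorem \ref{thm:first} (ii),
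\begin{equation}
\mathfrak{I}_{\mathrm{p}}(t)=\int_{t_0}^t(\rho_s-\varrho)(\partial_sW_s)\dd s\ ,\qquad\mathfrak{I}_{\mathrm{p}}(t)-\mathbf{S}(t)=\mathbf{P}(t)-\mathfrak{I}_{\mathrm{d}}(t)=(\rho_t-\varrho)(W_t)\ . \label{balance}
\end{equation}
Apply (\ref{ohm0}) to the two differences in (\ref{taylor}), and then use (\ref{ohm1}). For $s\in[t_0,t_1]$, this gives
\begin{align*}
(\rho_s-\varrho)(\partial_sW_{s,\bx})&=\tfrac{\eta^2}{2}\mathbf{E}_s(\bx)J_{\mathrm{p}}(s,\bx)+\OO(\eta^3)\ ,\\
(\rho_s-\varrho)(W_{s,\bx})&=-\tfrac{\eta^2}{2}\phi_s(\bx)J_{\mathrm{p}}(s,\bx)+\OO(\eta^3)\ .
\end{align*}
For $s>t_1$, and on all but $N$ bonds, both the left sides and the main terms vanish. Inserting these estimates into (\ref{balance}) proves (p), (Q) and (P) for all $t\geq t_0$. Finally, Taylor's formula in (\ref{W}) gives
\[
\varrho(W_{t,\bx})=\tfrac{\eta}{2}\phi_t(\bx)\varrho(I_{\bx})-\tfrac{\eta^2}{4}\phi_t(\bx)^2\sigma_{\mathrm{d}}(\bx)+\OO(\eta^3)\ ,
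\]
and summing over the $N$ bonds yields (d).
\end{proof}

\subsection{Failure of Ohm's Law at Large Times}

It remains to justify the time horizon in Theorem \ref{thm:ohm}. The true current density is always bounded, since $|\{\mathbb{J}_{\mathrm{p}}(t)\}_k|\leq4(1+\vartheta_0)$. An error estimate uniform in all parameters and all times would therefore force the linear response to be bounded too. Under the hypotheses of \cite[Theorem 3.7]{BP}, it need not be.

\begin{proposition}[Unbounded linear response]\label{prop:counter}
\mbox{}\newline
Let $d=1$, $\vartheta=1$, $\lambda=0$, and let $\F$ be any function satisfying (\ref{F1}). There are $\Psi^{\mathrm{IP}}\in\mathcal{W}$ and $\mathcal{A}\in C_0^{\infty}(\R;\R)$ such that, for any choice of KMS states,
\[
\sup_{l,\,\beta,\,\omega,\,t\geq t_0}\ \int_{t_0}^t\Xi_{\mathrm{p},l}(t-s)\,\mathcal{E}_s\dd s=\infty\ .
\]
\end{proposition}

\begin{proof}
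For $n\geq1$, let $Z_n:=\{2^n,\ldots,2^{n+1}-1\}$. On the Fock space over $Z_n$, consider
\[
C_n:=\sum_{x,\,x+1\in Z_n}i(a_x^{\ast}a_{x+1}-a_{x+1}^{\ast}a_x)\ .
\]
Its largest eigenvalue $c_n$ is at least $2^{n-1}$. Indeed, split $Z_n$ into $2^{n-1}$ pairs of neighbors and put in each pair one particle with current $1$; the bonds between pairs then have mean current zero. Let $\psi_+$ be a unit eigenvector for $c_n$ with definite particle number. Then $\psi_-:=(-1)^{\sum_xx\,a_x^{\ast}a_x}\psi_+$ has the same particle number and eigenvalue $-c_n$. The unit vector $\psi:=(\psi_++\psi_-)/\sqrt2$ satisfies $C_n\psi\perp\psi$ and $\|C_n\psi\|=c_n$. The projection $\Pi_n$ onto $\psi$ is an even element of $\U_{Z_n}$.

Let $\epsilon_n:=\min\{1,\F(2^n)\}$. We let $\Psi^{\mathrm{IP}}$ consist, for each $n$, of $-\epsilon_n\Pi_n$ and of the terms $-2a_x^{\ast}a_x$ and $a_x^{\ast}a_{x+1}+a_{x+1}^{\ast}a_x$ supported in $Z_n$. The blocks $Z_n$ are disjoint, so $\Psi^{\mathrm{IP}}\in\mathcal{W}$.

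Now fix $n$ and $l:=2^{n+1}$. Take $\omega_2=0$ on the bonds inside $Z_n$ and $\omega_2=-1$ on all other bonds. Then $\sum_{x\in\Lambda_l}I_{(x+1,x)}=C_n$, and $Z_n$ is decoupled from its complement, with Hamiltonian $-\epsilon_n\Pi_n$. Every KMS state restricts to the Gibbs state on $\U_{Z_n}$, which tends to $\langle\psi,\cdot\,\psi\rangle$ as $\beta\to\infty$. In this limit, $\varrho(C_n\tau_s(C_n))=c_n^2\mathrm{e}^{i\epsilon_ns}$, and hence
\[
\partial_s\Xi_{\mathrm{p},l}(s)=-2c_n^2|\Lambda_l|^{-1}\sin(\epsilon_ns)\ .
\]
Choose $\mathcal{A}\geq0$ with support in $[0,1]$ and integral $1$, and take $t_0=0$ and $t=\pi/(2\epsilon_n)$. After an integration by parts, the limit of the linear response as $\beta\to\infty$ is
\[
\frac{2c_n^2}{|\Lambda_l|}\int_0^1\cos(\epsilon_ns)\,\mathcal{A}_s\dd s\ \geq\ \frac{4^{n-1}}{2^{n+2}+1}\ ,
\]
which is unbounded in $n$.
\end{proof}

The example uses the full freedom of the space $\mathcal{W}$. It does not decide whether an estimate uniform in both time and volume holds for narrower classes, such as density--density interactions.

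\end{document}
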